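\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Correlation Length in a Magnetic Field]
{Correlation Length and Hall Conductance of Lattice Insulators in an Arbitrary Uniform Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

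\begin{abstract}
We prove that a gapped finite-range one-particle Hamiltonian on $\Z^2$ in a uniform magnetic field cannot have both nonzero Hall conductance and a Fermi projection that decays faster than every exponential. Bezrukavnikov and Kapustin proved this for periodic Hamiltonians, and hence for rational flux. We settle the case of irrational flux, where there is no Bloch decomposition. The result comes from a lower bound for the correlation length in terms of the filling. Its constants depend only on the hopping range and the number of orbitals, and not on the flux, the gap or the hopping amplitudes. In every dimension, and for almost every magnetic field, we show that zero correlation length forces all Chern numbers to vanish. As applications, we treat Anderson disorder at every flux, and general ergodic disorder with invertible extreme hopping at all but countably many fluxes.
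\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the framework}
Let $\theta\in\R$. For $n,x\in\Z^2$, write $n\wedge x=n_1x_2-n_2x_1$ and $|n|=\max_j|n_j|$. The magnetic shifts with flux $\theta$ per cell act on $\ell^2(\Z^2,\C^N)$ by
\[
(U^n\psi)(x):=e^{i\pi\theta\,n\wedge x}\psi(x-n).
\]
A Hamiltonian of range $R$ with $N$ orbitals is an operator
\begin{equation}\label{ham}
H=\sum_{|n|\le R}h_nU^n,\qquad h_n\in M_N(\C),\quad h_{-n}=h_n^*.
\end{equation}
These are the periodic tight-binding models placed in a uniform magnetic field. The simplest one is the Harper--Hofstadter model. We call $H$ gapped if $0\notin\sigma(H)$. Its Fermi projection then has an expansion
\[
P:=\chi_{(-\infty,0)}(H)=\sum_{n\in\Z^2}P_nU^n,
\]
and the matrices $P_n$ are the two-point correlations of the ground state. The filling and the Hall conductance are
\begin{equation}\label{chern}
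\tau(P):=\tr P_0,\qquad c(P):=-2\pi i\,\tau\bigl(P[D_1P,D_2P]\bigr),
\end{equation}
where $D_j$ is the commutator with the position operator $X_j$. The number $c(P)$ is an integer \cite{C80,BES94}.

\begin{defn}\label{def:length}
The correlation length of $P$ is
\[
\ell(P):=\inf\Bigl\{\ell>0:\ \sup_n e^{|n|/\ell}\|P_n\|<\infty\Bigr\}.
\]
\end{defn}

The Combes--Thomas estimate \cite{CT73} gives $\ell(P)<\infty$. The equality $\ell(P)=0$ means that $P_n$ decays faster than every exponential. The problem is whether this can happen when $c(P)\ne0$. In the continuum it does happen, since the projection onto a Landau level has Gaussian decay.

On the lattice, the question was raised by Kitaev and studied by Bezrukavnikov and Kapustin \cite{BK19}. They proved that it cannot happen for a translation invariant Hamiltonian of finite range. Kapustin and Fidkowski \cite{KF20} then suggested the conjecture that no quantum Hall effect can occur in a lattice system whose correlations decay faster than every exponential.

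The argument of \cite{BK19} factors the characteristic polynomial of the Bloch matrix and uses the triviality of algebraic vector bundles over $(\C^*)^d$. It applies to \eqref{ham} when $\theta$ is rational. For irrational $\theta$ there is no Bloch matrix. Rational approximation does not help, because the condition $\ell(P)=0$ has no reason to survive a change of $\theta$. To our knowledge, the problem was open for irrational flux, and so for almost every value of the field.

\subsection{Filling and correlation length}
Our first aim is to solve the problem for all Hamiltonians of the form \eqref{ham}.

Several other obstructions to localization are known. In the periodic case, a nonzero Chern number excludes exactly flat bands of finite-range Hamiltonians \cite{CMST14}, and it excludes gapped finite-range parent Hamiltonians for free-fermion tensor networks \cite{DR15}. Finite-range frustration-free models of free fermions were recently treated by Bachmann, Du and Fraas \cite{BDF26}. A nonzero Chern number also excludes well localized Wannier bases, both with periodicity \cite{MPPT18} and without it \cite{B26}. These theorems concern special Hamiltonians or bases of $\Ran P$. They do not limit the exponential rate at which $P$ itself can decay. Likewise, a fractional filling is known to force a nonzero Hall conductance \cite{LRO20}, but that constraint does not involve a length.

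We prove the following inequality.

\begin{thm}\label{main}
For every $N$ and $R$ there exist a positive integer $Q$ and a constant $C>0$ with the following property. For every $\theta\in\R$ and every gapped Hamiltonian \eqref{ham},
\begin{equation}\label{main1}
\dist\bigl(Q\,\tau(P),\Z\bigr)\le C\,\ell(P).
\end{equation}
\end{thm}

No assumption is made on the matrices $h_n$. In particular, they may be singular, and $H$ may have flat bands. The bound is uniform in $\theta$, so it also carries information at rational fluxes with large denominator. Its main consequence is the following.

\begin{cor}\label{hall}
Let $\theta\in\R$, and let $H$ be a gapped Hamiltonian \eqref{ham} with $c(P)\neq0$. Then $\ell(P)>0$. If $\theta$ is irrational, then
\begin{equation}\label{main2}
\ell(P)\ge C^{-1}\dist\bigl(Q\,c(P)\,\theta,\Z\bigr)>0,
\end{equation}
where $Q$ and $C$ are as in Theorem~\ref{main}.
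\end{cor}

The result of \cite{BK19} holds in every dimension, and ours does too for typical fields. On $\Z^d$, the field is a real antisymmetric matrix $\Theta$, and $\theta\,n\wedge x$ is replaced by $n\cdot\Theta x$. We call $\Theta$ totally irrational if the Pfaffians of its principal submatrices of even size, including the empty Pfaffian $1$, are linearly independent over $\mathbb Q$. Almost every $\Theta$ has this property.

\begin{thm}\label{higher}
Let $d\ge2$, let $\Theta$ be totally irrational, and let $H$ be a gapped Hamiltonian \eqref{ham} on $\Z^d$. If $\ell(P)=0$, then $P$ has the $K_0$-class of a constant projection in $M_N(\C)$. In particular, $\tau(P)\in\Z$ and all Chern numbers of $P$ of positive degree vanish.
\end{thm}

To prove these theorems, we conjugate $H$ and $P$ by an exponential weight $e^{s\,v\cdot X}$. The conjugated projection stays bounded for $|s|$ up to a multiple of $1/\ell(P)$. By elimination in the twisted polynomial ring, we find a polynomial $\phi$ for which the nonzero spectrum of the conjugated operator $\phi(H)$ lies in finitely many annuli. For most $s$ these annuli are disjoint, and they move at nonzero rational speeds; see Proposition~\ref{annuli}. On the part of $P$ belonging to one annulus, we compute the growth of a Fuglede--Kadison determinant in two ways. The first gives the speed times the filling of that part, and the second gives a winding number; see Lemma~\ref{compare}. What is left of $P$ consists of flat bands, whose filling is an integer.

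Reading exponential rates from complexified operators goes back to Kohn \cite{K59} and Herman \cite{H83}. The integrality of the slope is of the same nature as Avila's quantization of acceleration \cite{A15}; see also \cite{WWYZ23}. The search for a dominant monomial is borrowed from the theory of amoebas \cite{PR04}.

\subsection{Disordered Hamiltonians}
Let $\Omega$ be a compact metric space with an action $T$ of $\Z^2$ by homeomorphisms, and let $\PP$ be an ergodic invariant probability measure. We now allow $h_n\in C(\Omega,M_N(\C))$, with $h_{-n}=h_n^*\circ T^n$, and set
\begin{equation}\label{disorder}
(H_\omega\psi)(x):=\sum_{|n|\le R}h_n(T^x\omega)\,(U^n\psi)(x).
\end{equation}
The family is gapped if every $H_\omega$ is invertible. The coefficients $P_n$ are then continuous functions on $\Omega$. In \eqref{chern} we average over $\PP$, and in Definition~\ref{def:length} we use the supremum norm.

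We say that $H$ has \emph{invertible extreme hopping} if there exist a primitive vector $v\in\Z^2$ and $n_*\in\Z^2$ such that $h_{n_*}(\omega)$ is invertible for every $\omega$, and
\begin{equation}\label{extreme}
r:=v\cdot n_*>0,\qquad v\cdot n<r\quad\text{whenever } n\ne n_* \text{ and } h_n\ne0.
\end{equation}
This condition does not involve $\theta$. It holds for every scalar nearest-neighbor model with nonvanishing hopping, whatever the random potential and the random magnetic field.

\begin{thm}\label{dis}
Let $H$ be given by \eqref{disorder}.\\
\textup{(A)} Suppose that $\PP$ has full support and that $T$ has a fixed point. Then the conclusions of Corollary~\ref{hall} hold at every flux $\theta$ for which $H$ is gapped and $c(P)\ne0$.\\
\textup{(B)} Suppose that $H$ has invertible extreme hopping. Then there are at most countably many $\theta$ for which $H$ is gapped, $c(P)\ne0$ and $\ell(P)=0$.
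\end{thm}

Part (A) covers independent identically distributed disorder with any compactly supported distribution. Part (B) makes no assumption on the dynamics. We do not settle the problem for every disordered Hamiltonian: outside the setting of (A), degenerate hopping and the countable exceptional set in (B) remain open. Interacting systems are not considered.

Section~\ref{pre} introduces the weighted families and winding numbers, and proves the determinant estimate. Section~\ref{spec} locates the spectrum of the conjugated Hamiltonian. Theorem~\ref{main}, Corollary~\ref{hall} and Theorem~\ref{higher} are proved in Section~\ref{fill}, and Theorem~\ref{dis} in Section~\ref{app}.

We write $\Lambda_m:=\{n\in\Z^d:|n|\le m\}$ and $|v|_1:=\sum_j|v_j|$. In Sections~\ref{spec} and~\ref{fill}, the letter $C$ and the symbol $O(1)$ denote bounds that depend only on $d$, $N$, $R$ and the chosen direction $v$. They may change from line to line.

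\section{Preliminaries}\label{pre}
This section collects three lemmas, on winding numbers, on determinants, and on kernels of finite-range operators. We work on $\Z^d$ with a field $\Theta$, and we allow a disorder space $(\Omega,T,\PP)$. The clean case is the one in which $\Omega$ is a point.

Let $\A$ be the $C^*$-algebra generated by the operator families $fU^n$, where $f\in C(\Omega,M_N(\C))$ acts as in \eqref{disorder}. Thus
\[
U^mU^n=e^{i\pi\,m\cdot\Theta n}U^{m+n},\qquad U^nfU^{-n}=f\circ T^{-n}.
\]
An element $a\in\A$ is determined by its coefficients $a_n$, and $\|a_n\|\le\|a\|\le\sum_m\|a_m\|$. The formula $\tau(a)=\int\tr a_0\,d\PP$ defines a positive trace with $\tau(1)=N$. We extend it to matrices over $\A$ by summing along the diagonal.

Fix a primitive vector $v\in\Z^d$. The automorphisms $\gamma_t(fU^n)=e^{it\,v\cdot n}fU^n$ define a closed derivation $D$ with $D(fU^n)=(v\cdot n)fU^n$. Its domain $\A^1$ is closed under inversion, and $\tau(Da)=0$ for $a\in\A^1$. For $s\in\R$, set
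\[
a^{[s]}:=\sum_n e^{s\,v\cdot n}a_nU^n=e^{s\,v\cdot X}\,a\,e^{-s\,v\cdot X},
\]
whenever the series converges absolutely. The map $a\mapsto a^{[s]}$ preserves products and traces.

A family $a(s)\in\A^1$, defined on an open interval, is called \emph{horizontal} if it is $\mathcal C^1$ in norm and $a'(s)=Da(s)$. Sums, products and inverses of horizontal families are horizontal. So are their Riesz idempotents, since the contour may be kept fixed locally in $s$. The family $H^{[s]}$ is horizontal on $\R$. Put
\begin{equation}\label{mu}
\mu:=\frac{1}{|v|_1\,\ell(P)}\in(0,\infty].
\end{equation}
Then $P^{[s]}$ is a horizontal family of idempotents on $(-\mu,\mu)$. It commutes with $H^{[s]}$ and has trace $\tau(P)$.

Let $\B$ be the fixed point algebra of $\gamma$. It is generated by the elements $fU^n$ with $v\cdot n=0$. Let $\Gamma_v\subset\R$ be the group generated by the traces of idempotent matrices over $\B$. It contains $\Z$. It is countable, because $\B$ is separable and nearby idempotents are similar.

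When $d=2$, the lattice $\{n:v\cdot n=0\}$ is cyclic. Hence $\B$ is an untwisted crossed product of $C(\Omega,M_N(\C))$ by $\Z$, and
\begin{equation}\label{gamma}
\Gamma_v \text{ does not depend on } \theta,\qquad \Gamma_v=\Z \text{ in the clean case}.
\end{equation}
Indeed, in the clean case $\B$ is the algebra of continuous matrix functions on a circle.

The first lemma is a known consequence of the Pimsner--Voiculescu sequence \cite{PV80,PS16}. We give a direct proof by the linearization of Atiyah and Bott \cite{AB64}.

\begin{lem}\label{winding}
For invertible $a\in\A^1$, the number $w(a):=\tau(a^{-1}Da)$ belongs to $\Gamma_v$. It is locally constant with respect to the norm of $\A$.
\end{lem}

\begin{proof}
We define $w$ in the same way on matrices over $\A^1$. The trace property gives $w(ab)=w(a)+w(b)$. If $\|x\|<1$, or if $x$ is nilpotent, then
\[
w(1+x)=\sum_{j\ge0}(-1)^j\tau(x^jDx)=\sum_{j\ge0}\frac{(-1)^j}{j+1}\,\tau\bigl(D(x^{j+1})\bigr)=0.
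\]
Thus $w$ is locally constant.

Choose $m$ with $v\cdot m=1$ and put $u=U^m$. Then $w(u)=N$. After approximating $a$ and multiplying by a power of $u$, we may assume that $a=\sum_{j=0}^kb_ju^j$ with $b_j\in\B$. Consider
\[
L=\begin{pmatrix}b_0&b_1&\cdots&b_k\\-u&1&&\\&\ddots&\ddots&\\&&-u&1\end{pmatrix}.
\]
Row and column operations reduce $L$ to $\operatorname{diag}(a,1,\dots,1)$. So $L$ is invertible and $w(L)=w(a)$.

Write $\gamma_t(L)=L_0+e^{it}L_1$. The function $G(z)=(L_0+zL_1)^{-1}L_1$ is holomorphic near the unit circle and satisfies the resolvent identity $G(z)-G(z')=(z'-z)G(z)G(z')$. Therefore
\[
p:=\frac1{2\pi i}\oint_{|z|=1}G(z)\,dz=\frac1{2\pi}\int_0^{2\pi}\gamma_t(L^{-1}DL)\,dt
\]
is an idempotent. The second expression shows that its entries lie in $\B$ and that $\tau(p)=w(L)$.
\end{proof}

For invertible $a\in\A$, let $\Delta(a):=\exp\tau(\log|a|)$. Fuglede and Kadison \cite{FK52} proved that $\Delta(ab)=\Delta(a)\Delta(b)$, that $\Delta(a)\le\|a\|^N$, and that
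\begin{equation}\label{FK}
\frac{d}{ds}\log\Delta(a(s))=\operatorname{Re}\tau\bigl(a(s)^{-1}a'(s)\bigr)
\end{equation}
along $\mathcal C^1$ paths of invertible elements. Applying the norm bound to powers of $a$ and $a^{-1}$ gives
\begin{equation}\label{radius}
\sigma(a)\subset\{e^{-b}\le|\zeta|\le e^{b}\}\quad\Longrightarrow\quad|\log\Delta(a)|\le Nb.
\end{equation}

The next lemma links the speed of a part of the spectrum to its filling.

\begin{lem}\label{compare}
Let $A(s)$ and $E(s)$ be horizontal families on an open interval $I$. Suppose that $E(s)$ is an idempotent commuting with $A(s)$, and that the spectrum of $A(s)E(s)$ in the algebra $E(s)\A E(s)$ is contained in
\[
\bigl\{\zeta\in\C\setminus\{0\}:\ \bigl|\log|\zeta|-\rho s-\beta\bigr|\le b\bigr\},
\]
where $\rho,\beta,b$ are real constants. Then $\tau(E)$ is constant on $I$, and there exists $w\in\Gamma_v$ such that
\[
|\rho\,\tau(E)-w|\le\frac{2Nb}{|I|}.
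\]
If $I$ is unbounded, the right-hand side is read as zero.
\end{lem}

\begin{proof}
The trace of an idempotent is real, and $\tau(E)'=\tau(DE)=0$. Set
\[
a(s):=e^{-\rho s-\beta}A(s)E(s)+1-E(s).
\]
Its spectrum lies in $\{e^{-b}\le|\zeta|\le e^b\}$, so $|\log\Delta(a(s))|\le Nb$ by \eqref{radius}. By Lemma~\ref{winding}, $w:=w(a(s))$ lies in $\Gamma_v$ and does not depend on $s$. Since $A$ and $E$ are horizontal, $a'=Da-\rho\,aE$. Hence \eqref{FK} gives
\[
\frac{d}{ds}\log\Delta(a(s))=w-\rho\,\tau(E).
\]
An affine function bounded by $Nb$ on $I$ has slope at most $2Nb/|I|$ in absolute value.
\end{proof}

From here until the end of Section~\ref{fill}, we are in the clean case. Let $\mathcal R$ be the ring of finite sums $\sum a_nU^n$ with $a_n\in\C$. It has no zero divisors, as one sees from the lexicographically leading terms. The algebra $\A$ commutes with the dual magnetic shifts
\[
(W^n\psi)(x):=e^{-i\pi\,n\cdot\Theta x}\psi(x-n).
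\]
On their commutant $\mathfrak M$, the formula $\tau(B)=\tr B(x,x)$ is independent of $x$ and defines a faithful trace.

The last lemma is also known. It rests on the boundary counting argument of Delyon and Souillard \cite{DS84}; compare \cite{E03,MSY03}. We include the proof in the form that we need.

\begin{lem}\label{kernel}
Let $B\in M_N(\mathcal R)$, and let $K$ be the orthogonal projection onto $\ker B\subset\ell^2(\Z^d,\C^N)$.\\
\textup{(A)} The finitely supported vectors of $\ker B$ are dense in $\ker B$.\\
\textup{(B)} $\tau(K)\in\Z$.
\end{lem}

\begin{proof}
Let $K_0\le K$ be the projection onto the closure of the finitely supported vectors in $\ker B$. Both projections belong to $\mathfrak M$. Let $k$ be the range of $B$, and let $\chi$ be multiplication by the indicator of $\Lambda_m$, where $m>2k$.

Put $Y=\chi(\ker B)$, and let $Y_0$ consist of the vectors in $Y$ supported in $\Lambda_{m-2k}$. Its codimension in $Y$ is $O(m^{d-1})$. If $y=\chi\psi\in Y_0$ with $B\psi=0$, then $By=B\psi=0$ on $\Lambda_{m-k}$. Outside $\Lambda_{m-k}$, we have $By=0$ because of the support of $y$. Hence $Y_0\subset\Ran K_0$, and
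\[
\tau(K)|\Lambda_m|=\Tr(\chi K\chi)\le\dim Y\le\Tr(\chi K_0\chi)+O(m^{d-1})=\tau(K_0)|\Lambda_m|+O(m^{d-1}).
\]
Letting $m\to\infty$ gives $K=K_0$, which is (A).

Every finitely supported scalar vector has the form $b\delta_0$ with $b\in\mathcal R$. Since $\mathcal R$ has no zero divisors, (A) shows that each nonzero element of $\mathcal R$ is injective on $\ell^2(\Z^d)$.

Let $a,b\in\mathcal R$ have range at most $k$, with $a\ne0$. For large $m$ we have $2|\Lambda_m|>|\Lambda_{m+k}|$. So the linear equation $a'a=b'b$ has a nonzero solution with $a',b'$ of range at most $m$. Necessarily $b'\ne0$. Replacing a row of $B$ by $b'$ times that row minus $a'$ times another row does not change $\ker B$.

By such operations we bring $B$ to an echelon form with $j$ nonzero rows. The resulting operator $B':\ell^2(\Z^d,\C^N)\to\ell^2(\Z^d,\C^j)$ has kernel $\ker B$. Its adjoint is injective, because the adjoints of the pivots are injective. The partial isometry in the polar decomposition of $B'$ commutes with the $W^n$, so the trace property gives $N-\tau(K)=j$. This proves (B).
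\end{proof}

\section{Estimates for the Spectrum of the Conjugated Hamiltonian}\label{spec}
Here we locate the spectrum of $H^{[s]}$, with bounds that are uniform in the coefficients $h_n$ and in $\Theta$. The following lemma replaces the characteristic polynomial.

\begin{lem}\label{elim}
There exist integers $L,J\ge1$, depending only on $d,N,R$, with the following property. For every $H$ as in \eqref{ham}, there are $M\in M_N(\mathcal R)[\lambda]$ and nonzero elements
\[
f_i(\lambda)=\sum_{n\in\Lambda_L}p_{i,n}(\lambda)U^n,\qquad p_{i,n}\in\C[\lambda],\quad\deg p_{i,n}\le J,
\]
such that
\begin{equation}\label{diag}
(H-\lambda)M(\lambda)=\operatorname{diag}\bigl(f_1(\lambda),\dots,f_N(\lambda)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Choose $L>R$ and $J$ so large that
\[
NJ\,|\Lambda_{L-R}|>(N-1)(J+1)\,|\Lambda_L|.
\]
The left-hand side is the dimension of the space of columns $x\in\mathcal R[\lambda]^N$ of range at most $L-R$ and degree less than $J$. Fix $i$. The right-hand side bounds the number of linear conditions needed to make all entries of $(H-\lambda)x$ vanish except the $i$th. Hence there is a nonzero solution $x$. The highest coefficient in $\lambda$ shows that $(H-\lambda)x\ne0$. Take $x$ as the $i$th column of $M$.
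\end{proof}

From now on we take
\begin{equation}\label{direction}
v=(1,q,q^2,\dots,q^{d-1}),\qquad q\in\Z,\quad q\ge2L+1.
\end{equation}
Then $v$ is primitive, and $n\mapsto v\cdot n$ is injective on $\Lambda_L$. Set
\[
k_0:=2L|v|_1,\qquad J_0:=1+NJ|\Lambda_L|,\qquad Q:=(k_0J_0)!.
\]
Let $Z$ consist of $0$ and the roots of all the nonzero polynomials $p_{i,n}$. It has at most $J_0$ elements. Define
\[
\phi(\lambda):=\prod_{z\in Z}(\lambda-z).
\]

\begin{prop}\label{annuli}
There exist a set $\mathcal E\subset\R$, which is a union of at most $C$ closed intervals of length at most $C$, and at most $C$ families of annuli
\[
S_\alpha(s):=\bigl\{\zeta\ne0:\ \bigl|\log|\zeta|-\rho_\alpha s-\beta_\alpha\bigr|\le b_\alpha\bigr\},
\]
with
\begin{equation}\label{speeds}
b_\alpha\le C,\qquad|\rho_\alpha|\ge1/J,\qquad Q/\rho_\alpha\in\Z,
\end{equation}
such that the following hold for every $s\notin\mathcal E$.\\
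\textup{(A)} The annuli $S_\alpha(s)$ are pairwise disjoint.\\
\textup{(B)} $\sigma\bigl(\phi(H^{[s]})\bigr)\subset\{0\}\cup\bigcup_\alpha S_\alpha(s)$.\\
\textup{(C)} Each $z\in Z\cap\sigma(H^{[s]})$ is a pole of the resolvent of $H^{[s]}$, of order at most $J$.
\end{prop}

\begin{proof}
The proof has three steps.

\medskip\noindent\textbf{Step 1: dominant terms.}
Put $m_{i,n}:=|p_{i,n}(\lambda)|e^{s\,v\cdot n}$. Call $(s,\lambda)$ regular if $\lambda\notin Z$ and, for every $i$, the largest of the numbers $m_{i,n}$ is at least twice the sum of the others. In that case a Neumann series inverts $f_i(\lambda)^{[s]}$, and the inverse has norm at most $2/\max_nm_{i,n}$.

By \eqref{diag}, $H^{[s]}-\lambda$ then has a right inverse. In an algebra with a faithful trace, a right inverse is an inverse. Indeed, if $ab=1$, then $1-ba$ is an idempotent of trace zero. Thus, at regular points, $\lambda\notin\sigma(H^{[s]})$ and
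\begin{equation}\label{resolvent}
\bigl\|(H^{[s]}-\lambda)^{-1}\bigr\|\le\frac{2\,\|M(\lambda)^{[s]}\|}{\min_i\max_nm_{i,n}}.
\end{equation}

If $\lambda\notin Z$ and $(s,\lambda)$ is not regular, then for some $i$ the two largest terms are comparable. So there are $n\ne n'$ in $\Lambda_L$, with $p_{i,n}$ and $p_{i,n'}$ nonzero, such that
\begin{equation}\label{tie}
\bigl|\log|p_{i,n}(\lambda)|-\log|p_{i,n'}(\lambda)|+ks\bigr|\le\log(2|\Lambda_L|),\qquad k:=v\cdot(n-n').
\end{equation}
Our choice of $v$ gives $1\le|k|\le k_0$.

\medskip\noindent\textbf{Step 2: the nonregular points.}
Let $z$ be a point of $Z$ nearest to $\lambda$, and put $t=\log|\lambda-z|$. For $z'\in Z$, we have $|\lambda-z|\le|\lambda-z'|$ and $|z-z'|\le2|\lambda-z'|$. Together with the triangle inequality, this gives
\[
\Bigl|\log|\lambda-z'|-\max\bigl\{t,\log|z-z'|\bigr\}\Bigr|\le\log2.
\]
The numbers $\log|z-z'|$, $z'\ne z$, divide the $t$-axis into at most $J_0$ intervals. On each interval, every such maximum is either $t$ or a constant. For $z'=z$ it is always $t$. Factoring the polynomials, we therefore obtain
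\begin{align}
\log|p_{i,n}(\lambda)|-\log|p_{i,n'}(\lambda)|&=at+b+O(1),& a&\in\Z,\quad|a|\le J,\label{lin1}\\
\log|\phi(\lambda)|&=a_0t+b_0+O(1),& a_0&\in\Z,\quad1\le a_0\le J_0.\label{lin2}
\end{align}
The numbers $a,b,a_0,b_0,k$ depend only on $i,n,n',z$ and the interval containing $t$. Hence they come from a list with at most $C$ entries, and this list does not depend on $(s,\lambda)$. No bound on $b$ or $b_0$ is needed.

By \eqref{tie} and \eqref{lin1}, we have $|at+b+ks|\le C$. If $a=0$, then $|s+b/k|\le C$, and we put this interval into $\mathcal E$. If $a\ne0$, we solve for $t$ and substitute in \eqref{lin2}. This gives
\begin{equation}\label{strip}
\bigl|\log|\phi(\lambda)|-\rho s-\beta\bigr|\le C,\qquad\rho=-\frac{a_0k}{a},\quad\beta=b_0-\frac{a_0b}{a}.
\end{equation}
Here $|\rho|\ge1/J$, and $Q/\rho\in\Z$ because $1\le|a_0k|\le k_0J_0$.

\medskip\noindent\textbf{Step 3: separation.}
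The inequalities \eqref{strip} define at most $C$ closed strips in the plane with coordinates $(s,\log|\zeta|)$. For each slope $\rho$, replace the strips of that slope by the connected components of their union. These components are disjoint closed strips of width at most $C$, and they define the annuli $S_\alpha(s)$.

Two distinct slopes differ by at least $J^{-2}$. So two strips with distinct slopes meet only above an $s$-interval of length at most $C$. We add these intervals to $\mathcal E$. Then (A) holds.

If $s\notin\mathcal E$ and $\lambda\in\sigma(H^{[s]})\setminus Z$, Steps 1 and 2 show that $\phi(\lambda)$ lies in one of the annuli. The spectral mapping theorem gives (B).

Finally, fix $s\notin\mathcal E$ and $z\in Z$. If $\lambda\ne z$ is close to $z$, then $\phi(\lambda)$ is too small to lie in any annulus. Hence $(s,\lambda)$ is regular. Each nonzero $p_{i,n}$ vanishes at $z$ to order at most $J$. Thus \eqref{resolvent} bounds the resolvent by a multiple of $|\lambda-z|^{-J}$ near $z$, and (C) follows.
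\end{proof}

\section{Filling, Hall Conductance and Correlation Length}\label{fill}
We now decompose $P^{[s]}$ according to Proposition~\ref{annuli}. We start with the part of the spectrum that does not move.

\begin{lem}\label{flat}
Let $s\in(-\mu,\mu)\setminus\mathcal E$, and let $\Pi_0$ be the Riesz idempotent of $\phi(H^{[s]})$ for the point $0$. Then $\tau(P^{[s]}\Pi_0)\in\Z$.
\end{lem}

\begin{proof}
We have $\Pi_0=\sum_z\Pi^z$, where $z$ runs over $Z\cap\sigma(H^{[s]})$ and $\Pi^z$ is the Riesz idempotent of $H^{[s]}$ at $z$. By Proposition~\ref{annuli}(C),
\[
\Ran\Pi^z=\ker B,\qquad B:=(H^{[s]}-z)^J\in M_N(\mathcal R).
\]
Let $K$ be the orthogonal projection onto this space. Then $K\Pi^z=\Pi^z$ and $\Pi^zK=K$. Hence $\tau(\Pi^z)=\tau(K)$, which is an integer by Lemma~\ref{kernel}(B).

Let $\psi\ne0$ be a finitely supported vector in $\ker B$, and put $y=e^{-s\,v\cdot X}\psi$. Then $y$ is finitely supported and $(H-z)^Jy=0$. Since $H$ is self-adjoint and gapped, $z$ is a nonzero real number and $Hy=zy$. Therefore $Py=y$ if $z<0$, and $Py=0$ if $z>0$. Accordingly, $P^{[s]}\psi$ equals $\psi$ or $0$.

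Such vectors $\psi$ are dense in $\Ran\Pi^z$ by Lemma~\ref{kernel}(A), and $P^{[s]}$ is bounded. Hence $P^{[s]}\Pi^z$ is either $\Pi^z$ or $0$. In both cases its trace is an integer.
\end{proof}

\begin{prop}\label{general}
Let $H$ be a gapped Hamiltonian \eqref{ham} on $\Z^d$, and let $v$ satisfy \eqref{direction}. Then
\[
\dist\bigl(Q\,\tau(P),\Gamma_v\bigr)\le C\,\ell(P).
\]
If $\ell(P)=0$, then $Q\,\tau(P)\in\Gamma_v$.
\end{prop}

\begin{proof}
Let $I$ be a component of $(-\mu,\mu)\setminus\mathcal E$. For $s\in I$, let $\Pi_\alpha(s)$ be the Riesz idempotent of $A(s):=\phi(H^{[s]})$ for the annulus $S_\alpha(s)$. It is horizontal and commutes with $P^{[s]}$. Put $E_\alpha(s):=P^{[s]}\Pi_\alpha(s)$. Proposition~\ref{annuli}(A) and (B) give
\[
\tau(P)=\tau(P^{[s]}\Pi_0)+\sum_\alpha\tau(E_\alpha).
\]
The first term is an integer by Lemma~\ref{flat}.

The spectrum of $AE_\alpha$ in $E_\alpha\A E_\alpha$ is contained in $S_\alpha(s)$. So Lemma~\ref{compare} provides $w_\alpha\in\Gamma_v$ with $|\rho_\alpha\tau(E_\alpha)-w_\alpha|\le C/|I|$. By \eqref{speeds}, we have $Qw_\alpha/\rho_\alpha\in\Gamma_v$ and
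\[
\bigl|Q\,\tau(E_\alpha)-Qw_\alpha/\rho_\alpha\bigr|\le C/|I|.
\]
Summing over $\alpha$, we find $g\in\Gamma_v$ such that
\begin{equation}\label{near}
|Q\,\tau(P)-g|\le C/|I|.
\end{equation}

If $\ell(P)=0$, then $\mu=\infty$. We may take $I$ unbounded, and so $Q\,\tau(P)=g$.

Suppose that $\ell(P)>0$. The set $\mathcal E$ has bounded measure and boundedly many components. Hence there is a constant $\mu_0$, depending only on $d,N,R,v$, such that we can choose $|I|\ge\mu/C$ whenever $\mu\ge\mu_0$. In that case the claim follows from \eqref{near} and \eqref{mu}. If $\mu<\mu_0$, then $\ell(P)>1/(|v|_1\mu_0)$. The claim then holds because $\Gamma_v$ contains $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{general} with $d=2$ and $v=(1,2L+1)$. This vector depends only on $N$ and $R$, and $\Gamma_v=\Z$ by \eqref{gamma}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hall}]
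Let $\theta$ be irrational. The gap labeling theorem for the rotation algebra \cite{PV80,R81,C80} states that
\[
\tau(P)=m+c(P)\,\theta\qquad\text{for some }m\in\Z.
\]
Substituting this in \eqref{main1} gives \eqref{main2}. The right-hand side of \eqref{main2} is positive because $Qc(P)$ is a nonzero integer.

Let $\theta$ be rational with denominator $k$. Then $H$ commutes with the ordinary translations by $2k\Z^2$, and $c(P)$ is, up to sign, the first Chern number of the Bloch bundle of $P$. We use the following theorem of Bezrukavnikov and Kapustin \cite[Section~3]{BK19}. If a matrix trigonometric polynomial is Hermitian and invertible on the real torus, and the Fourier coefficients of its negative spectral projection decay faster than every exponential, then the corresponding bundle is trivial. Hence $\ell(P)=0$ would imply $c(P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
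Define a homomorphism $\varepsilon:\bigwedge^{\mathrm{even}}\Z^d\to\R$ by $\varepsilon(1)=1$ and
\[
\varepsilon(m_1\wedge\dots\wedge m_{2j}):=\Pf\bigl(m_a\cdot\Theta m_b\bigr)_{a,b=1}^{2j}.
\]
It is injective because $\Theta$ is totally irrational. Elliott's theorem \cite{E84} states that $K_0(\A)\cong\Z^{2^{d-1}}$ and that $\tau(K_0(\A))$ is the image of $\varepsilon$. This image is free of rank $2^{d-1}$, so $\tau$ is injective on $K_0(\A)$. The same theorem, applied to the sublattice $v^\perp:=\{n:v\cdot n=0\}$, gives
\[
\Gamma_v=\varepsilon\Bigl(\textstyle\bigwedge^{\mathrm{even}}v^\perp\Bigr).
\]

Write $\tau(P)=\varepsilon(\kappa)$. For each $v$ as in \eqref{direction}, Proposition~\ref{general} shows that a nonzero multiple of $\kappa$ lies in $\bigwedge^{\mathrm{even}}v^\perp$. Thus the contraction of $\kappa$ with $v$ vanishes. By the Vandermonde determinant, $d$ distinct values of $q$ give linearly independent vectors $v$. Hence all contractions of $\kappa$ vanish, and $\kappa\in\bigwedge^0\Z^d=\Z$.

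It follows that $\tau(P)$ is an integer between $0$ and $N$. Since $\tau$ is injective on $K_0(\A)$, the class of $P$ is that of a constant projection of this rank. Chern numbers depend only on the $K_0$-class, and those of positive degree vanish on constant projections.
\end{proof}

\section{Applications to Disordered Hamiltonians}\label{app}
In this last section, $d=2$ and $H$ is given by \eqref{disorder}. When the extreme hopping is invertible, a single annulus contains the whole spectrum. No elimination is needed, and the constants are explicit.

\begin{prop}\label{single}
Let $H$ be gapped with invertible extreme hopping. Let $v,n_*,r$ be as in \eqref{extreme}, and put
\[
s_0:=\log\Bigl(2\,\|h_{n_*}^{-1}\|\sum_n\|h_n\|\Bigr).
\]
If the number $\mu$ in \eqref{mu} exceeds $s_0$, then there exists $w\in\Gamma_v$ such that
\[
|r\,\tau(P)-w|\le\frac{Ns_0}{\mu-s_0}.
\]
In particular, $\ell(P)=0$ implies $r\,\tau(P)\in\Gamma_v$.
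\end{prop}

\begin{proof}
For $s>s_0$, condition \eqref{extreme} gives
\[
\bigl\|e^{-rs}H^{[s]}-h_{n_*}U^{n_*}\bigr\|\le e^{-s}\sum_n\|h_n\|\le\frac1{2\|h_{n_*}^{-1}\|}.
\]
So $e^{-rs}H^{[s]}$ is invertible, and its inverse has norm at most $2\|h_{n_*}^{-1}\|$. Its own norm is at most $\sum_n\|h_n\|$. Its spectrum therefore lies in a fixed annulus of logarithmic width $s_0$. Apply Lemma~\ref{compare} with $A=H^{[s]}$, $E=P^{[s]}$, $\rho=r$, $b=s_0/2$ and $I=(s_0,\mu)$.
\end{proof}

We next vary the flux while keeping the functions $h_n$ fixed, and write $P_\theta$ for the Fermi projection. The following is the St\v{r}eda formula \cite{S82}. We recall its algebraic proof, which follows \cite{RB90,PS16}, because we use it for a general space $\Omega$.

\begin{lem}\label{streda}
The set of $\theta$ for which $H$ is gapped is open. On this set, $\tau(P_\theta)$ is differentiable with derivative $c(P_\theta)$.
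\end{lem}

\begin{proof}
Let $\mathcal A_\epsilon$ be the space of coefficient families with $\sum_ne^{\epsilon|n|}\|a_n\|<\infty$. It is a Banach algebra for the product $*_\theta$ at each flux $\theta$. For $\epsilon'<\epsilon$, this product depends smoothly on $\theta$ as a bilinear map from $\mathcal A_\epsilon\times\mathcal A_\epsilon$ to $\mathcal A_{\epsilon'}$. Differentiating the phase $e^{i\pi\theta\,m\wedge n}$ gives
\begin{equation}\label{ito}
\partial_\theta(a*_\theta b)=i\pi\,(D_1a*_\theta D_2b-D_2a*_\theta D_1b).
\end{equation}

Suppose that $H$ is gapped at $\theta_0$. Let $\lambda$ run over the circle with diameter $[-1-\sum_n\|h_n\|,\,0]$. By the Combes--Thomas estimate, the inverse $G$ of $H-\lambda$ at flux $\theta_0$ is bounded in $\mathcal A_{2\epsilon}$ for some $\epsilon>0$, uniformly in $\lambda$. Hence
\[
(H-\lambda)*_\theta G=1+x_\theta,\qquad x_\theta=(\theta-\theta_0)y+O(|\theta-\theta_0|^2)\quad\text{in }\mathcal A_\epsilon,
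\]
and the product in the other order has the same form.

For $\theta$ near $\theta_0$, a Neumann series shows that $H-\lambda$ is invertible at flux $\theta$, with inverse $G*_\theta(1+x_\theta)^{-1}$. In particular, $H$ stays gapped. At $\theta_0$, this inverse is continuous in $\mathcal A_\epsilon$ and differentiable in $\mathcal A_0$. Integrating over the circle gives the same properties for $P_\theta$.

We differentiate $P_\theta*_\theta P_\theta=P_\theta$ at $\theta_0$ and use \eqref{ito}. This yields
\[
\dot P=\dot PP+P\dot P+i\pi[D_1P,D_2P].
\]
Multiplying by $1-2P$ and taking the trace, we obtain $\tau(\dot P)=-2\pi i\,\tau(P[D_1P,D_2P])=c(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dis}]
(A) Let $F$ be multiplication by $(x_1+ix_2-a)/|x_1+ix_2-a|$, where $a=(1+i)/2$. Set
\[
\nu(\omega):=\Tr\,(P_\omega-FP_\omega F^*)^3.
\]
The index theorem of \cite{BES94,ASS94} states that $\nu(\omega)=\pm c(P)$ for $\PP$-almost every $\omega$, with a universal sign.

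The kernel of $P_\omega-FP_\omega F^*$ is continuous in $\omega$. It is bounded by a constant times $e^{-\epsilon|x-y|}/(1+|x|)$ for some $\epsilon>0$. So the series defining $\nu$ converges uniformly, and $\nu$ is continuous. Since $\PP$ has full support, $\nu$ is constant on $\Omega$.

Let $\omega_0$ be a fixed point of $T$. Then $H_{\omega_0}$ is a gapped Hamiltonian of the form \eqref{ham}, with the same $N$, $R$ and $\theta$. The index theorem for the one-point space gives $c(P_{\omega_0})=c(P)$. Since $\ell(P)\ge\ell(P_{\omega_0})$, the assertion follows from Corollary~\ref{hall}.

(B) Let $\theta$ be a flux at which $H$ is gapped, $c(P_\theta)\ne0$ and $\ell(P_\theta)=0$. Proposition~\ref{single} gives $r\,\tau(P_\theta)\in\Gamma_v$. This group is countable, and by \eqref{gamma} it does not depend on $\theta$.

Fix $g\in\Gamma_v$. By Lemma~\ref{streda}, every solution of $r\,\tau(P_\theta)=g$ with $c(P_\theta)\ne0$ is an isolated solution. There are therefore at most countably many such solutions. Taking the union over $g\in\Gamma_v$ proves (B).
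\end{proof}

\end{document}
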